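\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newenvironment{itemizz}{\begin{itemize}\setlength{\itemsep}{-1mm}}{\end{itemize}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\ \ $\Box$\par\medskip}
\newenvironment{proofof}[1]{\medskip\noindent\textbf{Proof of #1.}}{\ \ $\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\duX{{\widehat{X}}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\eps{\varepsilon}
\newcommand\sbl[1]{\langle#1\rangle}
\newcommand{\un}{\underline}

\begin{document}

\title{Characterizing Subgroups of Compact Abelian Groups at an Exponential Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
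\maketitle

\begin{abstract}
A countable subgroup of a compact metrizable abelian group is known to be the set
of points at which some sequence of characters tends to $0$. We show that the
convergence can be made exponentially fast, and we determine exactly which rates
can be prescribed. We also describe all subgroups of compact abelian groups which
have such a sequence, and show that they are precisely the characterized
$F_\sigma$ subgroups.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a compact Hausdorff abelian group in additive notation, and
$\duX$ is the discrete group of its continuous characters, with values in
$\T=\R/\Z$. For $z\in\T$, the least absolute value of a real representative of $z$
is denoted by $\|z\|$. \emph{Independent} means linearly independent over $\Z$, and
the \emph{rank} of a group is its torsion-free rank.

\begin{definition}
Let $H\le X$, and let $\un u=\sbl{u_n:n\in\omega}$ be a sequence in $\duX$.
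\begin{itemizz}
\item[a.] \textup{\cite{DMT}} Put $s_{\un u}(X)=\{x\in X: u_n(x)\to0\}$. When
$H=s_{\un u}(X)$, the subgroup $H$ is \emph{characterized} (by $\un u$).
\item[b.] $\un u$ \emph{characterizes $H$ exponentially} iff both of the following hold:
\begin{itemizz}
\item[\textup{(E1)}] For each $x\in H$ there is a $\theta\in(0,1)$ such that
$\|u_n(x)\|\le\theta^n$ for all large $n$.
\item[\textup{(E2)}] For each $x\in X\setminus H$, we have $\|u_n(x)\|\ge1/3$ for
infinitely many $n$.
\end{itemizz}
\end{itemizz}
\end{definition}

The number $1/3$ cannot be raised: if $3x\in s_{\un u}(X)$, then
$\limsup_n\|u_n(x)\|\le1/3$. The model for (E1) is $\alpha=(\sqrt5-1)/2\in\T$. By
a theorem of Larcher \cite{Lar}, the Fibonacci numbers $q_n$ characterize
$\sbl\alpha$, and $\|q_n\alpha\|=\alpha^n$ for $n\ge2$.

Dikranjan and Kunen \cite[Theorem 1.4]{DK}, and independently Beiglb\"ock,
Steineder, and Winkler \cite{BSW}, proved that all countable subgroups of a
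metrizable $X$ are characterized; the case $X=\T$ is due to B\'\i r\'o,
Deshouillers, and S\'os \cite{BDS}. This theorem has been sharpened in two
directions.

One direction concerns the speed of convergence. Using Freiman's theorem,
B\'\i r\'o and S\'os \cite{BS} showed that a finitely generated free $H\le\T$ has a
characterizing sequence with $\sum_n\|u_n(x)\|<\infty$ on $H$. B\'\i r\'o
\cite{B1} proved theorems of this type for finitely generated free subgroups of
compact metrizable groups, and examined how far they can be strengthened.
Beiglb\"ock \cite{Be} treated all countable $H\le\T$, and obtained
$\sum_n\|u_n(x)\|^r<\infty$ on $H$ for every $r>0$. We shall prove:

\begin{theorem}\label{thm-exp}
If $X$ is metrizable, then each countable $H\le X$ is characterized exponentially
by some sequence.
\end{theorem}

As far as we know, this is new even for $X=\T$, and even summability was not known
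for arbitrary countable subgroups of other groups. We can in fact say exactly
which rates occur. The answer does not depend on $X$, or on how $H$ lies in $X$.

\begin{theorem}\label{thm-rates}
Let $H$ be a countable subgroup of a metrizable $X$. For each $x\in H$, let
$r_x:\omega\to[0,\infty)$ be non-decreasing. Then the following are equivalent:
\begin{itemizz}
\item[a.] $H$ is characterized by some $\un u$ such that, for each $x\in H$, we have
$\|u_n(x)\|\le e^{-r_x(n)}$ for all large $n$.
\item[b.] There is a $C\in[0,\infty)$ such that every finite independent
$I\subseteq H$ satisfies
\[
\limsup_{n\to\infty}\ \frac1n\sum_{x\in I}r_x(n)\le C .\eqno(*)
\]
\end{itemizz}
\end{theorem}

The other direction concerns the class of subgroups. Answering a question of
Gabriyelyan \cite{G2}, Negro \cite{N} proved that, for metrizable $X$, the image of
a second countable locally compact abelian group under a continuous monomorphism
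into $X$ is characterized. Such subgroups are $F_\sigma$ sets. Not all $F_\sigma$
subgroups are characterized \cite[Theorem 1.5]{DK}, \cite{B2,G1}, and Dikranjan and
Impieri \cite[\S2.1]{DI} asked which ones are. Recently, Leonetti \cite{Leo} settled
the case $X=\T$: a proper characterized subgroup of $\T$ is either countable or
$F_{\sigma\delta}$-complete. The next theorem extends Theorem \ref{thm-exp} to its
largest possible class of subgroups, and answers the question for every $X$.

\begin{theorem}\label{thm-class}
For any compact abelian $X$ and any $H\le X$, the following are equivalent:
\begin{itemizz}
\item[a.] Some sequence characterizes $H$ exponentially.
\item[b.] $H$ is characterized by some $\un u$ for which there are positive
$\eps_n\to0$ with $\|u_n(x)\|=O(\eps_n)$ for each $x\in H$.
\item[c.] $H$ is characterized and is an $F_\sigma$ set.
\item[d.] $H=K+\pi(\R^k)+A$, where $K$ is a closed $G_\delta$ subgroup of $X$,
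$k\in\omega$, $\pi:\R^k\to X$ is a continuous homomorphism, and $A$ is a countable
subgroup of $X$.
\end{itemizz}
If $X$ is metrizable, then every characterized subgroup which fails these
conditions is $F_{\sigma\delta}$-complete.
\end{theorem}

So a characterized subgroup either admits exponential convergence, or admits no
common rate of convergence at all. The implication $(d)\to(c)$ is essentially
Negro's theorem, but our proof of $(d)\to(a)$ does not use it. Theorem
\ref{thm-exp} is the case $K=\{0\}$, $k=0$ of $(d)\to(a)$. The problem, raised in
\cite{DK}, of recognizing the characterized subgroups is thus solved for $F_\sigma$
subgroups; we do not solve it for the others.

Theorems \ref{thm-rates} and \ref{thm-class} are proved in Section
\ref{sec-proofs}. We first record three senses in which Theorem \ref{thm-exp} is
optimal.

\begin{corollary}\label{cor-sharp}
Let $H$ be a countable subgroup of a metrizable $X$.
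\begin{itemizz}
\item[1.] Fix $\theta\in(0,1)$. Then $H$ has a characterizing sequence satisfying
\textup{(E1)} with this same $\theta$ at all $x\in H$ iff $H$ has finite rank.
\item[2.] If $\un u$ characterizes $H$ and $x\in H$ has infinite order, then
$\limsup_n\|u_n(x)\|^{1/n}>0$.
\item[3.] Suppose that $H$ is not a torsion group, and that $g:[0,1]\to[0,\infty)$ is
non-decreasing. Then $H$ has a characterizing sequence with
$\sum_n g(\|u_n(x)\|)<\infty$ for all $x\in H$ iff $\sum_n g(2^{-n})<\infty$.
\end{itemizz}
\end{corollary}
\begin{proof}
For (1), apply Theorem \ref{thm-rates} with $r_x(n)=n\log(1/\theta)$. If (2) fails,
let $r_x(n)=\min\{n^2,\ \inf_{m\ge n}\log(1/\|u_m(x)\|)\}$, and let $r_y=0$ for
$y\ne x$. Then Theorem \ref{thm-rates}(a) holds, but $r_x(n)/n\to\infty$,
contradicting $(*)$. Part (3) is proved in Section \ref{sec-proofs}.
\end{proof}

The results of \cite{DK} and \cite{Be} are stated for \emph{sets} of characters,
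that is, for 1-1 sequences. Passing to these costs only a little in (E2):

\begin{proposition}\label{prop-sets}
If $H$ satisfies the conditions of Theorem \ref{thm-class} and has infinite index
in $X$, then some 1-1 sequence satisfies \textup{(E1)}, and satisfies
\textup{(E2)} with $1/4$ in place of $1/3$.
\end{proposition}

In particular, the conclusion of Beiglb\"ock's theorem holds in every infinite
compact metrizable abelian group, and for all the subgroups in Proposition
\ref{prop-sets}.

It is shown in \cite{BSW} that, for countable $H$, the limit $0$ may be replaced by
an arbitrary character of $H$. This too can be done at an exponential rate:

\begin{corollary}
Let $H$ be a countable subgroup of a metrizable $X$, and let $\chi:H\to\T$ be any
homomorphism. Then there are $w_n\in\duX$ such that $w_n(x)\to\chi(x)$
exponentially fast for each $x\in H$, while $\sbl{w_n(x):n\in\omega}$ diverges for
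each $x\notin H$.
\end{corollary}
\begin{proof}
List $H$ as $\{x_n:n\in\omega\}$. By Kronecker's theorem (Lemma \ref{lemma-Kron}),
choose $v_n\in\duX$ with $\|v_n(x_i)-\chi(x_i)\|\le2^{-n}$ for $i\le n$. Take
$\un u$ from Theorem \ref{thm-exp}, and let $w_{2n}=v_n$ and $w_{2n+1}=v_n+u_n$.
\end{proof}

Our construction borrows its outline from \cite{DK}: a point at which the
characters are eventually small is approximated by elements of $H$, and successive
approximations are forced to agree. In \cite{DK}, the characters needed at each
stage come from a compactness argument, which gives no bound on their number. The
main new ingredient here is Lemma \ref{lemma-box}, which produces them explicitly,
in a number that does not depend on how small they must be on $H$.

\section{The Proofs}\label{sec-proofs}

We start with two standard facts.

\begin{lemma}\label{lemma-mult}
Let $0<\eps\le1/3$ and $z\in\T$. If $\|iz\|<\eps$ for $i=1,\dots,M$, then
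$\|z\|<\eps/M$.
\end{lemma}
\begin{proof}
If not, the least $i$ with $i\|z\|\ge\eps$ satisfies $i\le M$ and
$i\|z\|<2\eps\le1-\eps$, so that $\|iz\|\ge\eps$.
\end{proof}

Say that a locally compact abelian group $L$ is \emph{immersed} in $X$ when a
continuous 1-1 homomorphism $L\to X$ has been fixed. We then regard $L$ as a subset
of $X$, but $L$ keeps its own topology. By Pontryagin duality, the restriction map
$\duX\to\widehat L$ has dense range \cite[24.41]{HR}. That is, we have the
following form of Kronecker's theorem:

\begin{lemma}\label{lemma-Kron}
Let $L$ be immersed in $X$. For each $\chi\in\widehat L$, each compact
$P\subseteq L$, and each $\eta>0$, some $\gamma\in\duX$ satisfies
$\|\gamma(f)-\chi(f)\|<\eta$ for all $f\in P$.
\end{lemma}

Next come two lemmas for the main construction. In the first, note that the bound
on $|B|$ does not involve the numbers $N_j$.

\begin{lemma}\label{lemma-box}
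Let $L=G_1\times\dots\times G_t$ be immersed in $X$, where $t\ge1$ and each $G_j$ is
$\R$, $\Z$, or a finite cyclic group. For each infinite $G_j$, fix a positive
integer $N_j$. Let $P$ be the box consisting of all
$f=(\ell_1,\dots,\ell_t)\in L$ such that $|\ell_j|\le N_j$ whenever $G_j$ is
infinite, and put
\[
|f|_P=\sum_{G_j\text{ infinite}}|\ell_j|/N_j .
\]
Let $\Phi\subseteq\duX$ be finite, $0<\eps\le1/3$, and $\eta>0$. Then there is a
$B\subseteq\duX$ with $|B|\le|\Phi|+4t^2$ such that:
\begin{itemizz}
\item[a.] $\|\beta(f)\|\le2t\,|f|_P+\eta$ for all $\beta\in B$ and $f\in P$.
\item[b.] If $x\in X$ and $\|\beta(x)\|<\eps$ for all $\beta\in B$, then there is an
$f\in P$ with $\|\varphi(x-f)\|\le2\eps$ for all $\varphi\in\Phi$.
\end{itemizz}
\end{lemma}
\begin{proof}
For finite $G_j$, let $N_j=|G_j|$ and identify $G_j$ with $\Z/N_j\Z$. Then for every
$j$, the formula $\chi_j(f)=\ell_j/N_j\pmod1$ defines a character of $L$.

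Each $\varphi\in\Phi$ has the form $\varphi(f)=\sum_j\tau_j\ell_j\pmod 1$ on $L$,
where the $\tau_j=\tau_j(\varphi)$ are real, $0\le\tau_j<1$ if $G_j$ is discrete,
and $N_j\tau_j\in\Z$ if $G_j$ is finite. Let
$a_j=a_j(\varphi)=\lfloor N_j\tau_j\rfloor$. Then $|\tau_j-a_j/N_j|<1/N_j$, and
$\tau_j=a_j/N_j$ if $G_j$ is finite.

Given $\gamma_1,\dots,\gamma_t\in\duX$, let $B$ consist of the characters
\[
\begin{array}{ll}
\beta_\varphi=\varphi-\sum_ja_j(\varphi)\,\gamma_j &\quad(\varphi\in\Phi),\\[2pt]
i\,\gamma_j &\quad(1\le i\le2t,\ \ G_j\text{ infinite}),\\[2pt]
i\,N_j\gamma_j &\quad(1\le i\le2t,\ \ G_j\text{ discrete}).
\end{array}
\]
So $|B|\le|\Phi|+4t^2$. If each $\gamma_j$ is replaced by $\chi_j$, the values of
these characters at $f\in L$ become, respectively,
\[
\sum_{G_j\text{ infinite}}(\tau_j-a_j/N_j)\,\ell_j,\qquad i\,\ell_j/N_j,\qquad 0,
\]
and all of these have norm at most $2t\,|f|_P$. The finitely many integer
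coefficients occurring in $B$ do not depend on the $\gamma_j$. So, by Lemma
\ref{lemma-Kron}, we may choose each $\gamma_j$ close enough to $\chi_j$ on $P$ to
make (a) true.

For (b), write $\gamma_j(x)=\lambda_j/N_j\pmod1$, with $\lambda_j$ real and
$|\lambda_j|\le N_j/2$. Lemma \ref{lemma-mult} gives
\[
\begin{array}{ll}
|\lambda_j|/N_j=\|\gamma_j(x)\|<\eps/(2t)&\quad\text{if $G_j$ is infinite},\\[2pt]
\|\lambda_j\|=\|N_j\gamma_j(x)\|<\eps/(2t)&\quad\text{if $G_j$ is discrete}.
\end{array}
\]
Let $\ell_j=\lambda_j$ if $G_j=\R$, and otherwise let $\ell_j$ be the integer
nearest to $\lambda_j$. Then $f=(\ell_1,\dots,\ell_t)\in P$, and for
$\varphi\in\Phi$,
\[
\varphi(x-f)=\beta_\varphi(x)+\sum_{j=1}^t\Bigl(\frac{a_j}{N_j}-\tau_j\Bigr)\lambda_j
+\sum_{j=1}^t\tau_j(\lambda_j-\ell_j)\pmod1 .
\]
In the first sum, the terms with $G_j$ finite vanish, and in the second, the terms
with $G_j=\R$ vanish. Every other term has absolute value at most $\eps/(2t)$.
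Hence $\|\varphi(x-f)\|\le2\eps$.
\end{proof}

\begin{lemma}\label{lemma-sep}
Let $L=\R^k\times D$ be immersed in $X$, where $D$ is discrete. Let
$0<\eps\le1/20$, $R\ge1$, and $m\in\omega$. Let $S\subseteq D$ be finite and
non-empty, with exactly $\sigma$ torsion elements. Then there is a
$\Psi\subseteq\duX$ with
\[
|\Psi|\le\frac{\log|S|}{\log(1/(10\eps))}+1+\sigma+k\,(m+2+\log_2R)
\]
and with the following property: if $v\in[-R,R]^k$, $s\in S$, and
$\|\psi(v+s)\|\le4\eps$ for all $\psi\in\Psi$, then $s=0$ and
$|v|_\infty\le2^{-m}$.
\end{lemma}
\begin{proof}
It is enough to find this many characters of $L$ having the stated property with
$5\eps$ in place of $4\eps$, since Lemma \ref{lemma-Kron} lets us approximate them
to within $\eps$ on $[-R,R]^k\times S$.

If $s\in D$ has infinite order, then $\chi\mapsto\chi(s)$ maps the compact group
$\widehat D$ onto $\T$, so $\{\chi:\|\chi(s)\|\le5\eps\}$ has Haar measure
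$10\eps$. Thus, for any finite set $S'$ of such elements, some $\chi\in\widehat D$
satisfies $\|\chi(s)\|\le5\eps$ for at most $10\eps|S'|$ of the $s\in S'$. Apply
this repeatedly to the non-torsion elements of $S$ which remain small under all the
characters chosen so far. After $\lfloor\log|S|/\log(1/(10\eps))\rfloor+1$ steps,
none remain. For each non-zero torsion $s\in S$, add one $\chi\in\widehat D$ with
$\|\chi(s)\|\ge1/3>5\eps$. Extend all these characters to $L$ by making them $0$ on
$\R^k$.

Finally, add the characters $v+s\mapsto2^iv_j\pmod1$, where $1\le j\le k$ and $i$
is an integer with $1/(4R)<2^i\le2^{m-1}$. If $2^{-m}<|v_j|\le R$, then one of these
$i$ satisfies $5\eps\le1/4<2^i|v_j|\le1/2$.
\end{proof}

The following proposition gives the existence half of all three theorems.

\begin{proposition}\label{prop-main}
Let $L=\R^k\times D$ be immersed in a metrizable $X$, where $D$ is countable and
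discrete. For $x\in D$, let $r_x:\omega\to[0,\infty)$ be non-decreasing, and assume
that $(*)$ holds, with one constant $C$, for all finite independent $I\subseteq D$.
Then there are a sequence $\un u$ in $\duX$, a $\theta\in(0,1)$, and an $\eps>0$
such that:
\begin{itemizz}
\item[1.] For each $x\in D$, $\ \|u_n(x)\|\le e^{-r_x(n)}/n$ for all large $n$.
\item[2.] For each $v\in\R^k$, $\ \|u_n(v)\|\le\theta^n$ for all large $n$.
\item[3.] For each $x\in X\setminus L$, $\ \|u_n(x)\|\ge\eps$ for infinitely many $n$.
\end{itemizz}
\end{proposition}
\begin{proof}
Put
\[
\eps=\tfrac1{10}\,e^{-24(C+1)},\qquad\delta=\frac1{8k+8},\qquad
R_m=\bigl\lceil2^{\delta2^m}\bigr\rceil,\qquad w_m(x)=r_x(2^{m+1}).
\]
Stage $m$ of the construction will define the $u_n$ with $2^m\le n<2^{m+1}$.

\medskip\noindent\emph{The boxes.}
Fix a finite $E\subseteq D$. Let $W$ be the torsion subgroup of $\sbl E$, written as
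a product of one or more cyclic groups. Given a linear ordering of $E$, let
$y_1,\dots,y_d$ list, in order, those elements of $E$ which have no non-zero
multiple in the group generated by their predecessors. These form a maximal
independent subset of $E$. In the free group $\sbl E/W$, the pure subgroups
generated by the images of $\{y_1,\dots,y_j\}$ form a chain of direct summands, of
ranks $j=1,\dots,d$. Lifting a basis adapted to this chain, we get
\[
\sbl E=\Z h_1\oplus\dots\oplus\Z h_d\oplus W,
\]
where the $h_j$-coordinate of an $x\in E$ is $0$ unless $y_j$ equals or precedes
$x$. Fix one such decomposition for each of the finitely many orderings of $E$.

Now, given $m$, use an ordering of $E$ along which $w_m$ is non-increasing, and let
\[
N_j=\bigl\lceil4^me^{w_m(y_j)}\bigr\rceil,\qquad
F(E,m)=\Bigl\{\sum_j\ell_jh_j:\ \ell_j\in\Z,\ |\ell_j|\le N_j\Bigr\}+W .
\]
By the choice of the ordering:
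\begin{itemizz}
\item[i.] If $x\in E$ has a non-zero $h_j$-coordinate, then $N_j\ge4^me^{w_m(x)}$.
\end{itemizz}
For fixed $E$, only finitely many decompositions and independent sets occur, and
$\log|F(E,m)|=\sum_jw_m(y_j)+O(m)$. So, using $(*)$, the following hold for all $m$
which are large enough in terms of $E$:
\begin{itemizz}
\item[ii.] $|W|$, the number $t$ of factors in our decomposition of
$\R^k\times\sbl E$, and the absolute values of the $h_j$-coordinates of the elements
of $E$ are all at most $m$.
\item[iii.] $\log|F(E,m)|\le(C+1)\,2^{m+1}$.
\end{itemizz}
We can therefore choose $m_0$ and finite sets
$E_{m_0}\subseteq E_{m_0+1}\subseteq\cdots$ with union $D$, repeating each set for
long enough that (ii) and (iii) hold for $(E_m,m)$ whenever $m\ge m_0$. Let
$F_m=F(E_m,m)$ and $P_m=[-R_m,R_m]^k\times F_m$. Then $P_m$ is a box, in the sense
of Lemma \ref{lemma-box}, in the group $\R^k\times\sbl{E_m}$.

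\medskip\noindent\emph{The characters.}
The set $S_m=F_{m+1}-F_m$ lies in $\sbl{E_{m+1}}$, so it has at most $m+1$ torsion
elements, and $\log|S_m|\le6(C+1)2^m$ by (iii). Apply Lemma \ref{lemma-sep}, with
$S=S_m$ and $R=2R_{m+1}$, to get $\Psi_m$. By the choice of $\eps$ and $\delta$,
\[
|\Psi_m|\le\tfrac14\,2^m+k\delta\,2^{m+1}+O(m)\le\tfrac12\,2^m+O(m).
\]
Since $X$ is metrizable, we can list $\duX$ as $\{\varphi_i:i\in\omega\}$. For
$m>m_0$, let
\[
\Phi_m=\Psi_{m-1}\cup\Psi_m\cup\{\varphi_0,\dots,\varphi_m\}.
\]
Choose $\eta_m>0$ so that $\eta_m\le1/R_m$ and $\eta_m\le4^{-m}e^{-w_m(x)}$ for all
$x\in E_m$. Let $B_m$ be given by Lemma \ref{lemma-box} for $P_m$, $\Phi_m$, $\eps$,
and $\eta_m$. By (ii), $|B_m|\le\frac34\,2^m+O(m^2)$. So there is an $m_1>m_0$ such
that $|B_m|\le2^m$ for all $m\ge m_1$. For these $m$, let
$\sbl{u_n:2^m\le n<2^{m+1}}$ list $B_m$, followed by as many zeros as are needed.
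Let $u_n=0$ for $n<2^{m_1}$.

\medskip\noindent\emph{The rates.}
Fix $x\in D$, and let $2^m\le n<2^{m+1}$ with $m$ large. Then $x\in E_m$. By (i) and
(ii), $x\in P_m$ and $|x|_{P_m}\le m^2\,4^{-m}e^{-w_m(x)}$. Since
$w_m(x)\ge r_x(n)$, Lemma \ref{lemma-box}(a) gives
\[
\|u_n(x)\|\le(2m^3+1)\,4^{-m}e^{-w_m(x)}\le e^{-r_x(n)}/n ,
\]
which is (1). Likewise, a fixed $v\in\R^k$ lies in $P_m$ for large $m$, and then
\[
\|u_n(v)\|\le(2mk|v|_\infty+1)/R_m\le(2mk|v|_\infty+1)\,2^{-\delta n/2}.
\]
This gives (2), with $\theta=2^{-\delta/3}$.

\medskip\noindent\emph{The points outside $L$.}
Suppose that $x\in X$ and $\|u_n(x)\|<\eps$ for all large $n$; we must show that
$x\in L$. For each large $m$, Lemma \ref{lemma-box}(b) provides
$f_m=v_m+s_m\in P_m$, with $v_m\in\R^k$ and $s_m\in F_m$, such that
\[
\|\varphi(x-f_m)\|\le2\eps\quad\text{for all }\varphi\in\Phi_m .
\]
Since $\Psi_m\subseteq\Phi_m\cap\Phi_{m+1}$, we have
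$\|\psi(f_{m+1}-f_m)\|\le4\eps$ for all $\psi\in\Psi_m$. By the choice of $\Psi_m$,
it follows that $s_{m+1}=s_m$ and $|v_{m+1}-v_m|_\infty\le2^{-m}$. So the $f_m$
converge in $L$, and hence in $X$, to some $f\in L$. Each $\varphi\in\duX$ lies in
$\Phi_m$ for all large $m$, so $\|\varphi(x-f)\|\le2\eps<1/3$. This applies to all
multiples of $\varphi$ as well, so $\varphi(x-f)=0$ by Lemma \ref{lemma-mult}. As
$\varphi$ was arbitrary, $x=f$.
\end{proof}

For the converse statements, we use the Polish topology on a characterized
subgroup, which was introduced by B\'\i r\'o \cite{B2} and Gabriyelyan \cite{G1}.
Let $X$ have an invariant metric $\rho$, and let $H=s_{\un u}(X)$. For $x\in H$, put
\[
p(x)=\sup_n\|u_n(x)\|,\qquad|x|_{\un u}=\rho(x,0)+p(x).
\]
The map $x\mapsto(x,\sbl{u_n(x):n\in\omega})$ identifies $H$ with a closed subgroup
of $X\times c_0(\T)$, where $c_0(\T)$ is the group of null sequences in $\T$ with
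the supremum metric. So $|x-y|_{\un u}$ is a complete separable invariant metric on
$H$. The next lemma is a gliding hump argument; for $X=\T$, it amounts to
Leonetti's dichotomy \cite{Leo}.

\begin{lemma}\label{lemma-hump}
Let $X$ be metrizable and $H=s_{\un u}(X)$. If $(H,|\cdot|_{\un u})$ is not locally
compact, then $H$ is an $F_{\sigma\delta}$-complete subset of $X$. In particular,
$H$ is then not an $F_\sigma$.
\end{lemma}
\begin{proof}
For each $j\in\omega$, the closed ball of radius $2^{-j-1}$ about $0$ in $H$ is
complete but not compact. So it contains an infinite $2\kappa_j$-separated sequence,
for some $\kappa_j>0$. Pass to a subsequence which converges in $X$, take
consecutive differences, and discard finitely many terms. This yields a sequence in
$H$ which tends to $0$ in $X$, and whose terms $y$ all satisfy
$\kappa_j\le p(y)\le2^{-j}$.

Using these sequences, choose $0=n_0<n_1<\cdots$ and $z_{i,j}\in H$, for $j\le i$,
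so that:
\begin{itemizz}
\item[1.] $\kappa_j\le p(z_{i,j})\le2^{-j}$ and $\rho(z_{i,j},0)\le2^{-i}$.
\item[2.] $\|u_n(z_{i,j})\|<\min(\kappa_j,2^{-i})$ whenever $n<n_i$.
\item[3.] $\|u_n(z_{i',j})\|<\min(\kappa_j,2^{-i})$ whenever $j\le i'\le i$ and
$n\ge n_{i+1}$.
\end{itemizz}
Given $n_i$, we get (1) and (2) by taking the $z_{i,j}$ close to $0$ in $X$. We then
get (3) by taking $n_{i+1}$ large, since all the $z_{i',j}$ are in $H$. Note that the
supremum $p(z_{i,j})$ is attained at some $n\in[n_i,n_{i+1})$.

For $a\in\omega^\omega$, let $j(i)=\min(a(i),i)$ and $z(a)=\sum_iz_{i,j(i)}$. By
(1), this defines a continuous map $z:\omega^\omega\to X$. If $n_i\le n<n_{i+1}$,
then by (2) and (3), the terms of the series other than the $i$-th contribute at
most $i\,2^{1-i}+2^{-i}$ to $\|u_n(z(a))\|$. Hence
\[
\max_{n_i\le n<n_{i+1}}\|u_n(z(a))\|=p(z_{i,j(i)})+o(1).
\]
By (1), $z(a)\in H$ iff $j(i)\to\infty$, that is, iff $a(i)\to\infty$. The set
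$\{a\in\omega^\omega:a(i)\to\infty\}$ is $F_{\sigma\delta}$-complete
\cite[\S23.A]{Ke}, and every $s_{\un u}(X)$ is an $F_{\sigma\delta}$, so we are done.
\end{proof}

We shall also need the structure theorem \cite[24.30]{HR}: each locally compact
abelian group has the form $\R^k\times L_1$, where $L_1$ has a compact open
subgroup $K_1$. If the group is $\sigma$-compact, then $L_1/K_1$ is countable.

\begin{proofof}{Theorems \ref{thm-class} and \ref{thm-exp}}
For $(a)\to(b)$, take $\eps_n=1/(n+1)$. For $(b)\to(c)$, observe that $H$ is the
union of the closed sets $\{x:\forall n\ \|u_n(x)\|\le m\eps_n\}$, for $m\in\omega$.

For $(c)\to(d)$: Let $H=s_{\un u}(X)$, let $K_0=\bigcap_n\ker u_n$, and let
$q:X\to Y=X/K_0$ be the quotient map. Then $Y$ is metrizable, $K_0\le H$, and $q(H)$
is a $\sigma$-compact characterized subgroup of $Y$. By Lemma \ref{lemma-hump}, its
Polish topology is locally compact. The structure theorem then gives
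$q(H)=K_1+\pi_1(\R^k)+A_1$, where $K_1\le Y$ is compact, $\pi_1:\R^k\to Y$ is a
continuous homomorphism, and $A_1\le Y$ is countable. Let $K=q^{-1}(K_1)$, which is
a closed $G_\delta$, and let $A\le X$ be countable with $q(A)=A_1$. The dual of
$\pi_1$ is a homomorphism from $\widehat Y\le\duX$ into the divisible group $\R^k$,
so it extends to $\duX$. The dual of the extension is a continuous homomorphism
$\pi:\R^k\to X$ with $q\circ\pi=\pi_1$. Now $H=K+\pi(\R^k)+A$.

For $(d)\to(a)$: We may factor out any closed subgroup of $X$ contained in $H$,
because characters of the quotient pull back to $X$. Factoring out $K$, we may
assume that $X$ is metrizable and $H=\pi(\R^k)+A$. Give $A$ the discrete topology.
The quotient of $\R^k\times A$ by the kernel of $(v,a)\mapsto\pi(v)+a$ is a
$\sigma$-compact locally compact group immersed in $X$, with image $H$. Apply the
structure theorem to it, and factor out $K_1$. After changing $k$, we may thus
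assume that $H=\R^k\times D$ is immersed in $X$, with $D$ countable and discrete.

Choose positive reals $c_x$, for $x\in D$, with $\sum_xc_x\le1$. Then
$r_x(n)=c_xn$ satisfies $(*)$ with $C=1$. Let $\un u$ and $\eps$ be given by
Proposition \ref{prop-main}. By parts (1) and (2) of that proposition, $\un u$
satisfies (E1). Fix an integer $M>1/(3\eps)$, and consider the sequence
\[
u_0,\,2u_0,\,\dots,\,Mu_0,\ \ u_1,\,2u_1,\,\dots,\,Mu_1,\ \ \dots
\]
It still satisfies (E1), since the indices and the bounds have each been changed by
at most a constant factor. By Lemma \ref{lemma-mult}, $\|u_n(x)\|\ge\eps$ implies
that $\|iu_n(x)\|\ge1/3$ for some $i\le M$. So part (3) yields (E2).

Finally, suppose that $X$ is metrizable and that $H$ is characterized but not
$F_{\sigma\delta}$-complete. By Lemma \ref{lemma-hump}, the Polish topology of $H$
is locally compact, and hence $\sigma$-compact, so (c) holds. As noted in the
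Introduction, Theorem \ref{thm-exp} is a special case of $(d)\to(a)$.
\end{proofof}

The limits on the rate of convergence come from Dirichlet's pigeonhole argument:

\begin{lemma}\label{lemma-count}
Suppose that $X$ is metrizable and $H=s_{\un u}(X)$ is countable. Then there are
$c>0$ and $M\ge2$ with the following property: if $J\subseteq\omega$ is finite,
$S\subseteq H$, and $\|u_n(s)\|\le c$ for all $s\in S$ and $n\notin J$, then
$|S|\le M^{|J|+1}$.
\end{lemma}
\begin{proof}
A countable complete metric group is discrete, by Baire's theorem. So we can fix
$c>0$ with $|x|_{\un u}>4c$ for all non-zero $x\in H$. Choose $M\ge2$ so that each of
$X$ and $\T$ can be partitioned into at most $M$ pieces of diameter at most $2c$.
Suppose that $s,s'\in S$ lie in the same piece of $X$, and that for each $n\in J$,
the values $u_n(s)$ and $u_n(s')$ lie in the same piece of $\T$. Then
$\rho(s,s')\le2c$ and $p(s-s')\le2c$, so $s=s'$.
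\end{proof}

\begin{proofof}{Theorem \ref{thm-rates}}
For $(b)\to(a)$, apply Proposition \ref{prop-main} with $k=0$ and $D=H$.

For $(a)\to(b)$, take $c$ and $M$ from Lemma \ref{lemma-count}, and let
$I=\{x_1,\dots,x_d\}$ be independent. If $n$ is large, then
$\|u_m(x_j)\|\le e^{-r_{x_j}(n)}$ for all $m\ge n$ and all $j$. So the lemma applies
to $J=\{0,\dots,n-1\}$ and
\[
S=\Bigl\{\sum_{j=1}^d\ell_jx_j:\ \ell_j\in\Z,\ \
0\le\ell_j\le\frac cd\,e^{r_{x_j}(n)}\Bigr\}.
\]
By independence, $|S|\ge\prod_j(c/d)\,e^{r_{x_j}(n)}$. Hence
\[
\sum_{j=1}^dr_{x_j}(n)\le(n+1)\log M+d\log(d/c),
\]
and $(*)$ holds with $C=\log M$.
\end{proofof}

\begin{proofof}{Corollary \ref{cor-sharp}.3}
Since $g$ is monotone, $\sum_ng(\theta^n)$ converges either for all $\theta\in(0,1)$
or for none. So if $\sum_ng(2^{-n})<\infty$, the sequence given by Theorem
\ref{thm-exp} works.

Conversely, let $\un u$ characterize $H$, and fix $x\in H$ of infinite order. Each
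set $J_n=\{m:\|u_m(x)\|>2^{-n}\}$ is finite. Applying Lemma \ref{lemma-count} to
$J_n$ and $S=\{\ell x:0\le\ell\le c\,2^n\}$, we get $c\,2^n\le M^{|J_n|+1}$. So
there is a positive integer $b$ with $|J_{bn}|\ge n$ for all $n\ge1$. We can then
choose distinct indices $m_n\in J_{bn}$, and hence
$\sum_mg(\|u_m(x)\|)\ge\sum_{n\ge1}g(2^{-bn})$. The last series diverges whenever
$\sum_ng(2^{-n})$ does.
\end{proofof}

\begin{proofof}{Proposition \ref{prop-sets}}
As in the proof of $(d)\to(a)$, we may assume that $H=\R^k\times D$ is immersed in
$X$, with $D$ countable and discrete. The index of $H$ is unchanged, so $X$ is
infinite. Let $\un u$ characterize $H$ exponentially, and let
$Q_n=[-n,n]^k\times D_n$, where the $D_n$ are finite and increase to $D$.

For each $n$, infinitely many $\psi\in\duX$ satisfy $\|\psi(f)\|\le2^{-n}$ for all
$f\in Q_n$. If $k>0$, this follows from Lemma \ref{lemma-Kron}, because
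$\widehat H$ has no isolated points. If $k=0$, then $Q_n$ is finite and $\duX$ is
infinite, so infinitely many characters agree to within $2^{-n}$ on $Q_n$, and we
take their differences. We can therefore choose such characters $\psi_n$
inductively so that the sets
\[
U_n=\{\psi_n,\ \psi_n+u_n,\ \psi_n+2u_n\}
\]
are pairwise disjoint. List the elements of $U_0,U_1,\dots$ in turn, without
repetitions. The elements of $U_n$ receive indices at most $3n+2$, so the new
sequence satisfies (E1).

Now suppose that $\|u_n(x)\|\ge1/3$. If $\psi_n(x)$, $\psi_n(x)+u_n(x)$, and
$\psi_n(x)+2u_n(x)$ all had representatives in $(-1/4,1/4)$, then the two
consecutive differences of these representatives would lie in $(-1/2,1/2)$ and
represent $u_n(x)$. These differences would then be equal, and of absolute value at
least $1/3$, which is impossible within an interval of length $1/2$. So some
$\varphi\in U_n$ has $\|\varphi(x)\|\ge1/4$. For $x\notin H$, this happens for
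infinitely many $n$.
\end{proofof}

\end{document}
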